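# A Short Proof of the Cost Bounds and Separation Theorems for Rate-Constrained Shaping Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A shaping code maps a source to a noiseless channel whose symbols have unequal costs. Liu, Huang, Bergman, and Siegel determined the least average cost of such a code at a given expansion factor and the least cost per source symbol. They also showed that the two problems are equivalent, and that each is solved by compressing first and shaping afterwards. We derive all of these results from one statement that does not involve costs: prefix-free codes can approach expansion factor $f$ and symbol distribution $P$ if and only if $fH(P)$ is at least the source entropy. Necessity follows from a Kraft inequality. Sufficiency follows by writing the output of a compressor in words of one fixed composition. The proof needs no theory of word-valued sources, typical sets, code trees, or differentiation.

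## I. Introduction

When channel symbols differ in energy, duration, or the wear they cause in a memory cell, an encoder can save cost by favoring the cheap ones. The price is a longer output. Two optimization problems describe this trade-off. The *type-I shaping problem* fixes the expansion factor, which is the mean number of output symbols per source symbol, and minimizes the cost per output symbol. The *type-II shaping problem* leaves the expansion factor free and minimizes the cost per source symbol.

Liu, Huang, Bergman, and Siegel [1] solved both problems for i.i.d. sources and fixed-to-variable length prefix-free codes. Their main result is a chain of five theorems [1, Theorems 6–10], which ends with the separation of compression from shaping under a rate constraint. This paper gives a short, self-contained proof of the whole chain. We first review the work on which it draws.

### A. Shaping Codes

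*1) Codes minimizing total cost.* The type-II problem goes back to Shannon [2]. Krause [3] and Csiszár [4] treated general symbol costs, and a textbook account is given by Csiszár and Körner [5, Ch. 4]. The classical converse combines a weighted Kraft inequality with the nonnegativity of divergence, and we use the same method. Varn [6] constructed optimal codes for equiprobable messages. Iwata, Morii, and Uyematsu [7] combined such codes with a universal compressor.

*2) Rate-constrained codes minimizing average cost.* Distributions of exponential form are well known to give the best trade-off between entropy and cost; see McEliece [8] and Böcherer [9]. Jagmohan et al. [10] applied them to flash memory and proposed compressing the data before shaping it. Schulte and Böcherer [11] showed that words of constant composition carry uniform bits at a rate approaching the entropy of the composition. Entropy bounds for variable-length matchers appear in Böcherer and Amjad [12] and Cho [13]. Li, Chen, and Asoodeh [14] recently studied a different problem, in which the length is fixed and every output position must have a prescribed marginal.

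The argument of [1] has four stages.

1. The converse comes from the entropy-rate theorem and two stopping-time lemmas of Nishiara and Morita [15], together with Wald's equality.
2. The optima are located by Lagrange multipliers and derivative computations.
3. Type-II separation is proved with typical sets and a modified Varn code.
4. Type-I separation is deduced from it by changing the costs and analyzing the total cost near its minimum.

The extension to finite-state channels by Liu, Li, Huang, and Siegel [16] follows the same plan.

*3) Summary of contributions.* We determine which expansion factors and symbol distributions are possible before any cost is introduced (Theorem 3). The code that reaches a given pair is already a compressor followed by a shaper. All words of the shaper have the same length and composition, so the distribution of the compressed bits plays no role. One identity then gives the two minima and their equivalence (Theorems 4–6, corresponding to [1, Theorems 6–8]). Both separation theorems follow by rescaling (Theorem 7, corresponding to [1, Theorems 9 and 10]).

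The ingredients are classical, and the simplification lies in how they are arranged. The closest earlier observation is a remark at the end of [1, Appendix C], which notes that constant-composition codes could replace the modified Varn code in the third stage because their cost is bounded. We use them to fix the rate and the distribution together. This removes the fourth stage, and padding removes the typical sets from the third.

### B. Organization of the Paper

Section II sets up the model and proves the converse. Section III gives the construction and derives the cost, equivalence, and separation theorems. Section IV concludes.

## II. Information-Theoretic Preliminaries

### A. Basic Model

Logarithms are to base 2, and $0\log 0=0$. The source $\mathbf X=X_1X_2\ldots$ is i.i.d. on a finite alphabet $\mathcal X$ and has entropy $h>0$ per symbol. Letters of probability zero are discarded. By *fair bits* we mean the uniform binary i.i.d. source, for which $h=1$.

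The channel alphabet is $\mathcal Y=\{\beta_1,\ldots,\beta_v\}$, with costs $0\le C_1\le\cdots\le C_v$ that are not all equal. For a distribution $P$ on $\mathcal Y$, write $C(P)=\sum_iP_iC_i$. For a word $y$, let $N_i(y)$ count the occurrences of $\beta_i$.

A *code* is a map $\phi:\mathcal X^q\to\mathcal Y^*$ such that $\phi(x)$ is not a prefix of $\phi(x')$ when $x\ne x'$. Applying it to successive source blocks produces a sequence $Y_1Y_2\ldots$. Let $L$ be the length of $\phi(X_1^q)$, and abbreviate $N_i(\phi(X_1^q))$ to $N_i$. Following [1], the *expansion factor* and the *symbol occurrence probabilities* are

$$
f(\phi)=\frac{E[L]}{q},\qquad \hat P_i(\phi)=\lim_{l\to\infty}\frac{E[N_i(Y_1^l)]}{l}.
$$

We call $(f(\phi),\hat P(\phi))$ the *pair* of $\phi$. The *average cost* of $\phi$ is $C(\hat P(\phi))$, and its *total cost* is $q^{-1}\sum_iE[N_i]C_i$.

Besides the strong law of large numbers, bounded convergence, and Jensen's inequality, we use three textbook facts.

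- **Divergence.** $D(P\|Q)=\sum_iP_i\log(P_i/Q_i)\ge0$, with equality only for $P=Q$ [17, Theorem 2.6.3].
- **Compression.** There is a binary prefix-free code for $X_1^q$ whose mean length lies in $[qh,\,qh+1]$ [17, Theorem 5.4.1].
- **Stirling's estimate.** $\log j!=j\log(j/e)+O(\log(j+2))$ for integers $j\ge0$.

### B. Asymptotic Symbol Occurrence Probability

The first lemma is [1, Lemma 4]. We prove it by the usual renewal argument; the same two limit theorems are used in [16].

**Lemma 1.** *For every code, $\hat P_i=E[N_i]/E[L]$. Hence the total cost equals $f\,C(\hat P)$.*

*Proof.* By the strong law, almost surely the first $j$ codewords have total length $jE[L]+o(j)$ and contain $jE[N_i]+o(j)$ copies of $\beta_i$. So $N_i(Y_1^l)/l\to E[N_i]/E[L]$ as $l$ runs through the codeword boundaries. Codeword lengths are bounded, so the same limit holds along all $l$. The ratios lie in $[0,1]$, so their expectations converge as well. ∎

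### C. Lower Bound on Symbol Distribution Entropy

The next bound is obtained in [1] from the entropy rate of the output process. We get it from a single block, by weighting the Kraft sum with the code's own symbol distribution.

**Lemma 2.** *For every code, $fH(\hat P)\ge h$.*

*Proof.* Let $w(y)=\prod_i\hat P_i^{N_i(y)}$. This is the probability that an i.i.d. sequence with distribution $\hat P$ begins with $y$. For distinct codewords these events are disjoint, so $\sum_xw(\phi(x))\le1$. Each term is positive by Lemma 1. Writing $p$ for the distribution of $X_1^q$, Jensen's inequality gives

$$
0\ \ge\ \log\sum_xw(\phi(x))\ \ge\ \sum_xp(x)\log\frac{w(\phi(x))}{p(x)}
\ =\ qh+\sum_iE[N_i]\log\hat P_i .
$$

Since $E[N_i]=qf\hat P_i$, the right side is $q\,(h-fH(\hat P))$. ∎

## III. Optimal Shaping Codes

### A. Achievable Expansion Factors and Distributions

Call $(f,P)$, with $0<f<\infty$, *achievable* if it is the limit of the pairs of a sequence of codes. The pair of any single code is achievable, so lower bounds for achievable pairs hold at every block length.

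An achievable pair is *type-I optimal* if it minimizes $C(P)$ among achievable pairs with the same $f$. It is *type-II optimal* if it minimizes $fC(P)$ among all achievable pairs. A sequence of codes is optimal if its pairs converge to an optimal pair. A sequence of binary codes is an *optimal compressor* if its expansion factors tend to $h$. These asymptotic notions are the ones used in the separation proofs of [1, Appendices C and D].

**Theorem 3.** *The pair $(f,P)$ is achievable if and only if $fH(P)\ge h$. In that case there are binary codes $\psi_n$ for $\mathbf X$ and codes $\theta_n$ for fair bits such that:*

*(a) $f(\psi_n)\to h$;*

*(b) the pairs of $\theta_n$, for fair bits, converge to $(f/h,P)$;*

*(c) the concatenations $\phi_n=\theta_n\circ\psi_n$ are codes for $\mathbf X$ whose pairs converge to $(f,P)$.*

*Proof.* Necessity follows from Lemma 2 and the continuity of entropy. Now suppose that $fH(P)\ge h$.

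*The shaper.* For each $n$, choose nonnegative integers $n_1,\ldots,n_v$ with sum $n$, in such a way that $n_i/n\to P_i$. Let $\mathcal T_n$ be the set of words that contain exactly $n_i$ copies of each $\beta_i$. By Stirling's estimate,

$$
\frac1n\log|\mathcal T_n|=\frac1n\log\frac{n!}{n_1!\cdots n_v!}\ \longrightarrow\ H(P)\ge\frac hf .
$$

Hence $k=\lfloor\min\{\log|\mathcal T_n|,\ nh/f\}\rfloor$ satisfies $k/n\to h/f$. Take $n$ large enough that $k\ge1$, and let $\theta_n$ be any injection of $\{0,1\}^k$ into $\mathcal T_n$. Its expansion factor is $n/k$ and its symbol probabilities are $n_i/n$. This proves (b).

*The compressor.* Put $q=n^2$, and take a binary prefix-free code for $X_1^q$ with mean length in $[qh,qh+1]$. Append the fewest zeros that make each length a multiple of $k$. Extending the words of a prefix-free code keeps it prefix-free. The resulting code $\psi_n$ has $h\le f(\psi_n)\le h+k/n^2$, which proves (a).

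*The concatenation.* To form $\phi_n(x)$, cut $\psi_n(x)$ into $k$-bit blocks and apply $\theta_n$ to each. Since $\theta_n$ is injective and its words have equal length, $\phi_n$ is prefix-free. Every word of $\phi_n$ is a string of words from $\mathcal T_n$, so

$$
\hat P_i(\phi_n)=\frac{n_i}{n}\to P_i,\qquad f(\phi_n)=\frac nk\,f(\psi_n)\to f .
$$

This proves (c). ∎

### B. Cost Minimizing Probability Distribution

For $\mu\ge0$, define

$$
Z(\mu)=\sum_i2^{-\mu C_i},\qquad G^\mu_i=\frac{2^{-\mu C_i}}{Z(\mu)},\qquad f_\mu=\frac{h}{H(G^\mu)} .
$$

The pair $(f_\mu,G^\mu)$ is achievable by Theorem 3. Averaging $-\log G_i^\mu=\mu C_i+\log Z(\mu)$ over any distribution $P$ gives the standard identity

$$
\mu C(P)+\log Z(\mu)=H(P)+D(P\|G^\mu).
$$

Multiply it by $f$ and apply Theorem 3. Every achievable pair then satisfies

$$
\mu fC(P)+f\log Z(\mu)\ \ge\ h,\qquad\text{with equality if and only if }(f,P)=(f_\mu,G^\mu). \tag{1}
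$$

Both shaping problems are solved by (1). Let $m$ be the number of symbols of cost $C_1$, and read $h/\log m$ as $\infty$ when $m=1$. By Theorem 3, no achievable pair has $f<h/\log v$.

**Theorem 4 (minimum average cost).** *If $f=f_\mu$, then $(f,G^\mu)$ is the only type-I optimal pair with expansion factor $f$. In particular, every code with this expansion factor has average cost at least $C(G^\mu)$.*

*Every $f$ with $h/\log v\le f<h/\log m$ equals $f_\mu$ for some $\mu\ge0$. For $f\ge h/\log m$, the minimum average cost is $C_1$.*

*Proof.* Let $(f_\mu,P)$ be achievable with $C(P)\le C(G^\mu)$. The left side of (1) at this pair is at most its value at $(f_\mu,G^\mu)$, which is $h$. So equality holds in (1), and $P=G^\mu$.

The function $H(G^\mu)$ is continuous, equals $\log v$ at $\mu=0$, and tends to $\log m$ as $\mu\to\infty$. This gives the stated range. If $f\ge h/\log m$, the uniform distribution on the $m$ cheapest symbols is achievable with expansion factor $f$, and no distribution costs less. ∎

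Let $T(f)$ be the minimum total cost at expansion factor $f$, that is, $f$ times the minimum in Theorem 4.

**Theorem 5 (minimum total cost).**

*(i) Suppose $C_1>0$, and let $\mu>0$ solve $\sum_i2^{-\mu C_i}=1$. The minimum total cost is $h/\mu$, and the only type-II optimal pair is*

$$
P_i=2^{-\mu C_i},\qquad f=\frac{h}{H(P)} .
$$

*The pairs of any sequence of codes whose total costs tend to $h/\mu$ converge to this pair.*

*(ii) Suppose $C_1=0$. Then $T(f)$ is strictly decreasing for $h/\log v\le f<h/\log m$, and it is zero for $f\ge h/\log m$.*

*Proof.* (i) The function $Z$ decreases continuously from $v$ to $0$, so $\mu$ exists. With $Z(\mu)=1$, inequality (1) reads $fC(P)\ge h/\mu$, with equality exactly at the stated pair.

Consider a sequence of codes whose total costs tend to $h/\mu$. Each expansion factor is at least $h/\log v$ and at most the total cost divided by $C_1$, so the pairs lie in a compact set. Every limit point is achievable and has total cost $h/\mu$. It is therefore the stated pair.

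(ii) Let $h/\log v\le f<g<h/\log m$. By Theorem 4, $g=f_\mu$ for some $\mu$, and $\mu>0$ because $f_0=h/\log v$. Since $C_1=0$, we have $Z(\mu)>1$. Thus (1) and Theorem 4 give

$$
\mu T(f)\ \ge\ h-f\log Z(\mu)\ >\ h-g\log Z(\mu)\ =\ \mu T(g).
$$

The last assertion is contained in Theorem 4. ∎

### C. Optimal Shaping Code Design

We can now read off the equivalence of the two problems and the separation theorems.

**Theorem 6 (equivalence).** *Let $f=f_\mu$, and define new costs $C_i'=-\log G^\mu_i$. A code that attains the minimum total cost for $C'$ has expansion factor $f$ and attains the minimum average cost for $C$ at that expansion factor. The same holds in the limit for a sequence of codes.*

*Proof.* The new costs are positive and satisfy $\sum_i2^{-C_i'}=1$. Apply Theorem 5(i) to them; its proof also covers equal costs, which occur here when $\mu=0$. The pair of the code, or the limiting pair of the sequence, must be $(h/H(G^\mu),G^\mu)=(f,G^\mu)$. This pair is type-I optimal for $C$ by Theorem 4. ∎

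**Theorem 7 (separation).**

*(i) For every $f\ge h/\log v$, the minimum average cost at expansion factor $f$ is achieved by an optimal compressor followed by an optimal type-I code for fair bits with expansion factor $f/h$.*

*(ii) The minimum total cost, whenever it exists, is achieved by an optimal compressor followed by an optimal type-II code for fair bits.*

*Proof.* By Theorem 3, $(f,P)$ is achievable for $\mathbf X$ if and only if $(f/h,P)$ is achievable for fair bits. This correspondence preserves average cost and divides total cost by $h$. It therefore takes optimal pairs of either type to optimal pairs of the same type. Now apply parts (a)–(c) of Theorem 3 to an optimal pair for $\mathbf X$. ∎

**Remark 1.** By Theorem 5, the minimum in Theorem 7(ii) exists unless exactly one symbol has cost zero. In that case (1) gives $T(f_\mu)<h/\mu$ for all $\mu>0$, so the infimum is zero. Theorem 7(i) achieves each value $T(f_\mu)$, so concatenated codes approach this infimum too. □

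This completes the proof of [1, Theorems 6–10]. We add one fact that was not needed above: separation does not depend on our choice of components. The reason is that the output of a good compressor is nearly uniform, a known principle [18], [19] that is also derived in [1, Section IV].

**Proposition 8.** *Let $\theta:\{0,1\}^k\to\mathcal Y^*$ be any code, with pair $(g,Q)$ for fair bits. Let $\psi_n$ be any optimal compressor with block lengths tending to infinity, padded so that its word lengths are multiples of $k$. Then the pairs of $\theta\circ\psi_n$ converge to $(hg,Q)$.*

*Proof.* Padding adds fewer than $k$ bits per block, so $f(\psi_n)$ still tends to $h$. Regard $\psi_n$ as a code over the alphabet $\{0,1\}^k$, with pair $(e_n,U_n)$. Then $e_n\to h/k$, and Lemma 2 gives $k\ge H(U_n)\ge h/e_n\to k$. Hence $U_n$ converges to the uniform distribution.

The concatenation is prefix-free because both components are. Its mean number of copies of $\beta_i$ per source symbol is

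$$
e_n\sum_bU_n(b)\,N_i(\theta(b))\ \longrightarrow\ \frac hk\,2^{-k}\sum_bN_i(\theta(b))=hg\,Q_i .
$$

Summing over $i$ gives the limiting expansion factor $hg$, and Lemma 1 gives the limiting distribution $Q$. ∎

In particular, unmodified Varn codes can serve as the inner codes, provided that the compressor's block length is taken large after the inner code is chosen.

## IV. Conclusion

The limits of prefix-free shaping for an i.i.d. source are described by the inequality $fH(P)\ge h$. Every code satisfies it, and every pair that satisfies it is approached by a compressor followed by a constant-composition code. The minimum average cost, the minimum total cost, and their equivalence follow from inequality (1). The separation theorems hold because the source enters the description only through the scale factor $h$.

## References

[1] Y. Liu, P. Huang, A. W. Bergman, and P. H. Siegel, "Rate-constrained shaping codes for structured sources," arXiv:2001.02748, Jan. 2020. Theorem numbers refer to this version.

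[2] C. E. Shannon, "A mathematical theory of communication," *Bell Syst. Tech. J.*, vol. 27, pp. 379–423 and 623–656, 1948.

[3] R. M. Krause, "Channels which transmit letters of unequal duration," *Inf. Control*, vol. 5, pp. 13–24, 1962.

[4] I. Csiszár, "Simple proofs of some theorems on noiseless channels," *Inf. Control*, vol. 14, pp. 285–298, 1969.

[5] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed. Cambridge Univ. Press, 2011.

[6] B. Varn, "Optimal variable length codes (arbitrary symbol cost and equal code word probability)," *Inf. Control*, vol. 19, pp. 289–301, 1971.

[7] K. Iwata, M. Morii, and T. Uyematsu, "An efficient universal coding algorithm for noiseless channel with symbols of unequal cost," *IEICE Trans. Fundamentals*, vol. E80-A, 1997.

[8] R. J. McEliece, *The Theory of Information and Coding*, 2nd ed. Cambridge Univ. Press, 2002.

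[9] G. Böcherer, "Capacity-achieving probabilistic shaping for noisy and noiseless channels," Ph.D. dissertation, RWTH Aachen University, 2012.

[10] A. Jagmohan, M. Franceschini, L. A. Lastras-Montaño, and J. Karidis, "Adaptive endurance coding for NAND flash," in *Proc. IEEE GLOBECOM Workshops*, 2010.

[11] P. Schulte and G. Böcherer, "Constant composition distribution matching," *IEEE Trans. Inf. Theory*, vol. 62, no. 1, pp. 430–434, 2016.

[12] G. Böcherer and R. A. Amjad, "Informational divergence and entropy rate on rooted trees with probabilities," arXiv:1310.2882, 2013.

[13] J. Cho, "Prefix-free code distribution matching for probabilistic constellation shaping," arXiv:1810.02411, 2018.

[14] C. T. Li, J. Chen, and S. Asoodeh, "Lossless source coding with marginal distribution constraint," arXiv:2611.07156, 2026.

[15] M. Nishiara and H. Morita, "On the AEP of word-valued sources," *IEEE Trans. Inf. Theory*, vol. 46, no. 3, pp. 1116–1120, 2000.

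[16] Y. Liu, Y. Li, P. Huang, and P. H. Siegel, "Rate-constrained shaping codes for finite-state channels with cost," arXiv:2205.03731, 2022.

[17] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.

[18] K. Visweswariah, S. R. Kulkarni, and S. Verdú, "Source codes as random number generators," *IEEE Trans. Inf. Theory*, vol. 44, no. 2, pp. 462–471, 1998.

[19] T. S. Han, "Folklore in source coding: Information-spectrum approach," *IEEE Trans. Inf. Theory*, vol. 51, no. 2, pp. 747–753, 2005.
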